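\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newcommand{\C}{\mathbf{C}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\bvP}{\check{\P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\sing}{sing}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}

\title{Invariant algebraic webs in all dimensions and codimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 32H50, Secondary: 14C21}

\begin{document}

\begin{abstract}
  We determine the webs of linear subspaces of $\P^n$, of any codimension,
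  that are preserved by a noninvertible endomorphism. They are all built
  from linear projections and from three series of curves in the dual space.
\end{abstract}

\maketitle

\section*{Introduction}
The purpose of this paper is to classify the algebraic webs on complex
projective space $\P^n$, $n\ge2$, that are invariant under an endomorphism.
For $n=2$ this was done by Dabija and Jonsson~\cite{DJ2}.

By an \emph{algebraic web of codimension $c$} we mean a $c$-dimensional
family of linear subspaces of codimension $c$, called \emph{leaves}, such
that each irreducible component of the family sweeps out $\P^n$.
A web of hyperplanes is thus a reduced curve $C$ in the dual space $\bvP^n$.
Throughout, $f:\P^n\to\P^n$ is a holomorphic map of algebraic degree $d\ge2$.
A web is \emph{invariant} if $f$ sends leaves onto leaves.
For hyperplanes it turns out that invariance is not needed: it suffices
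that the images be hyperplanes.

\begin{thmA}
  Let $C\subset\bvP^n$ be an irreducible curve spanning a linear space of
  dimension $m$. If $f$ maps every hyperplane in $C$ onto a hyperplane,
  then $C$ is
  \begin{itemize}
  \item[(i)] a rational normal curve of degree $m\ge1$;
  \item[(ii)] a smooth elliptic curve of degree $m+1\ge3$; or
  \item[(iii)] a rational curve of degree $m+1\ge3$ with one node.
  \end{itemize}
  The images form a curve $C'$ of the same type and degree, and $f$ is a
  skew product over the map $\P^m\to\P^m$ that pushes forward hyperplane
  sections along a map $C\to C'$ of degree $d$.
\end{thmA}

For a reduced curve $C$ with irreducible components $C_i$, let $m$ and $m_i$
be the dimensions of the linear spans of $C$ and $C_i$, and set
$\nu_i=\#(C_i\cap\sing C)$.

\begin{thmB}
  For a reduced curve $C\subset\bvP^n$, the following are equivalent:
  \begin{itemize}
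  \item[(a)] $C$ is invariant under some $f$;
  \item[(b)] some $f$ maps every hyperplane in $C$ onto a hyperplane;
  \item[(c)] each $C_i$ is of type~(i) with $\nu_i\le2$, of type~(ii) with
    $\nu_i=0$, or of type~(iii) with $\nu_i=1$, and
    \[ m+1=\#\sing C+\sum\nolimits_i(m_i+1-\nu_i). \]
  \end{itemize}
  Such a curve satisfies $\deg C\le n(n+1)/2$. Equality holds for the union
  of the edges of a simplex and, when $n\ge3$, for no other curve.
\end{thmB}

The formula in~(c) says that the spans of the components are as independent
as their common points allow. The corresponding maps are described in
Section~\ref{sec:examples} and Remark~\ref{rmk:maps}.

In higher codimension there is one more basic example, the web of fibers of a
linear projection. We call it a \emph{star}. A star is invariant exactly when
$f$ is a skew product over the projection. Call a web \emph{periodic} if it
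is invariant under an iterate of $f$.

\begin{thmC}
  Let $X$ be an irreducible periodic web, of any codimension. Then there are
  periodic webs $X_1,\dots,X_r$, each of them a star or a web of hyperplanes,
  such that a general leaf of $X$ is an intersection $L_1\cap\dots\cap L_r$
  with $L_i\in X_i$. Conversely, any intersection of leaves of periodic webs
  through a very general point is a leaf of a periodic web.
\end{thmC}

In particular, suppose $f$ preserves a web whose leaves are not points.
Then an iterate of $f$ is either a skew product over some $\P^m$, $0<m<n$,
or a symmetric product, Latt\`es map or Chebyshev map as in
Sections~\ref{sec:rnc}--\ref{sec:nodal}.

When $n=2$, Theorems~A and~B give back the seven types of curves
in~\cite{DJ2}. In that dimension more is known. Invariant pencils of curves
were treated in~\cite{DJ1}, and Favre and Pereira~\cite{FP} classified all
invariant webs, including those with curved leaves; see~\cite{Zh} for an
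application to periodic curves. We know of no earlier classification for
$n\ge3$, and we do not consider curved leaves here. Totally invariant
subvarieties of $\P^n$ have recently been shown to be linear~\cite{LM,MY},
but our proofs do not use this.

Some ingredients come from earlier work. The obstruction to four lines through
a general point of the plane is classical; see~\cite{BB} and the last remark
of~\cite{DJ2}. So is the use of focal loci; see~\cite{MT}. Lifting $f$ to the
variety of pairs of leaves is a version of the ``Galois trick''
of~\cite{FP}. Step~2 in Section~\ref{sec:branch} amounts to pairwise
integrability, a property studied for webs of curves by Hwang and
Mok~\cite{HM} and Hwang~\cite{Hw}.

Sections~\ref{sec:webs}--\ref{sec:invariance} contain general facts on webs
and maps, and Section~\ref{sec:examples} the examples. The three theorems are
proved in Sections~\ref{sec:proofA}, \ref{sec:reducible} and~\ref{sec:higher}.

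\section{Algebraic webs and projective geometry}\label{sec:webs}
Write $\P^n=\P(V)$ and $\bvP^n=\P(V^*)$. The cone over a linear space
$L\subset\P^n$ is $\hat L\subset V$, and the annihilator of a subspace
$U\subset V^*$ is $U^\perp\subset V$. Let $G_k$ be the Grassmannian of
$k$-planes in $\P^n$, with its Pl\"ucker bundle $\cO(1)$.
A web of codimension $c=n-k\ge1$ is a reduced closed subset $X\subset G_k$ of
pure dimension $c$, each component of which sweeps out $\P^n$.
If $\dim U=c+1$, the $k$-planes containing $\P(U^\perp)$ form the star of the
projection $\P^n\dashrightarrow\P(U^*)$.

Let $C\subset\bvP^n$ be an irreducible curve with span $\P(U)$ and
normalization $\psi:A\to C$. We write $H_a\subset\P^n$ for the hyperplane
$\psi(a)$. A vector $x\in V$ defines a section $s_x$ of $\cL=\psi^*\cO(1)$,
and this identifies $W:=U^*=V/U^\perp$ with a subspace of $H^0(A,\cL)$.
If $s_x\ne0$, its divisor is denoted by $D_x$.

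Now let $X$ be an irreducible web. It is convenient to replace $X$ by its
normalization. The incidence variety $I=\{(x,L):x\in L\}$ is then normal, of
dimension $n$, with projections $p:I\to\P^n$ and $\pi:I\to X$.
For general $L\in X$ we have $T_LX\subset\operatorname{Hom}(\hat L,V/\hat L)$,
so each $x\in\hat L$ gives a linear map
\[ M_L(x):T_LX\to V/\hat L,\qquad M_L(x)v=v(x). \]
It depends linearly on $x$, and is the map induced by $dp$ modulo the tangent
space of $L$. Thus $\det M_L$ is a nonzero form of degree $c$ on $L$.
Its divisor, the \emph{focal divisor} of $L$, is cut out by those components
of the ramification divisor of $p$ that dominate $X$.

\section{Selfmaps of projective space}\label{sec:selfmaps}
Let $F:V\to V$ be a homogeneous lift of $f$. Both $f$ and $F$ are finite and
surjective. Let $\Sigma_k\subset G_k$ be the set of $k$-planes $L$ such that
$f(L)$ is linear, and define $g:\Sigma_k\to G_k$ by $g(L)=f(L)$.
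Statements that involve no iteration apply equally to maps between two
different projective spaces of the same dimension, such as $f:L\to g(L)$.

\begin{lem}\label{l:degree}
  The set $\Sigma_k$ is closed, $g$ is a finite morphism, and $g^*\cO(1)$ is
  numerically equivalent to $\cO(d)$.
\end{lem}
\begin{proof}
  The span of $F(\hat L)$ is the image at $L$ of a map of vector bundles on
  $G_k$. Its dimension is at least $k+1$, with equality exactly on $\Sigma_k$.
  So $\Sigma_k$ is closed and $g$ is a morphism. It is finite because $f$ is.
  Let $S$ be the tautological bundle on $G_k$. The resultant of
  $F:S\to g^*S$ is a nowhere vanishing section of
  $(\det S^*)^{\otimes d^{k+1}}\otimes(g^*\det S)^{\otimes d^k}$.
  This gives the last assertion.
\end{proof}

If $U,U'\subset V^*$ satisfy $F^*U'\subset S^dU$, then
$F(U^\perp)\subset U'^\perp$, and so $\dim U'\le\dim U$.
We call $U$ \emph{adapted} if there is such a $U'$ with $\dim U'=\dim U$.
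In that case $F(U^\perp)=U'^\perp$, so $U'$ is unique.
The cone $F^{-1}(U'^\perp)$ is stable under translation by $U^\perp$ and has
the same dimension as $U^\perp$, hence equals it. Therefore $f$ is a
\emph{skew product}: it descends to a holomorphic map
$\P(U^*)\to\P(U'^*)$ of degree $d$.

The star of $U$ is invariant if and only if $F^*U\subset S^dU$.
Indeed, if it is invariant, then $g$ is a selfmap of $\P(U^*)$ of algebraic
degree $d$ by Lemma~\ref{l:degree}. Its components have no common factor and
are proportional to the forms $\ell\circ F$, with $\ell$ in a basis of $U$.
The factor of proportionality has degree zero, so it is constant.
The converse is clear.

\begin{lem}\label{l:lattice}
  The adapted subspaces form a distributive lattice under sum and intersection.
\end{lem}
\begin{proof}
  If $U_1,U_2$ are adapted, then $F^*(U_1'+U_2')\subset S^d(U_1+U_2)$ and
  $F^*(U_1'\cap U_2')\subset S^d(U_1\cap U_2)$. The two resulting inequalities
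  of dimensions add up to an equality. So the sum and intersection are adapted.

  A modular lattice that is not distributive contains a diamond~\cite{Bi}.
  Here this means adapted spaces $U_1,U_2,U_3$ whose pairwise intersections
  all equal $B$ and whose pairwise sums all equal $T\ne B$.
  Pick $\ell_3\in U_3'\setminus B'$ and write $\ell_3=\ell_1+\ell_2$ with
  $\ell_i\in U_i'$. The form $\ell_i\circ F$ induces a form $P_i$ on
  $B^\perp/T^\perp$, and $P_3\ne0$ since $F(B^\perp)=B'^\perp$.
  The three subspaces $N_i=U_i^\perp/T^\perp$ are pairwise complementary, and
  $P_i$ factors through the quotient by $N_i$. From $P_3=P_1+P_2$ we get
  $P_3(x+y)=P_3(x)+P_3(y)$ for $x\in N_1$, $y\in N_2$.
  Both $N_1$ and $N_2$ map onto the quotient by $N_3$, so $P_3$ is additive.
  This is impossible for $d\ge2$.
\end{proof}

We also record a standard fact about polarized maps.

\begin{lem}\label{l:contracted}
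  Let $h$ be a selfmap of a normal projective variety $J$ of dimension $n$,
  with $h^*\cA\equiv d\cA$ for an ample class $\cA$.
  Let $\rho:J\to\Gamma$ be a surjective morphism with
  $\rho\circ h=\gamma\circ\rho$, where $\gamma$ is finite.
  If $E\subset J$ is a prime divisor and $\rho(E)$ has codimension at least
  two, then $(h^N)^*E=d^NE$ for some $N\ge1$.
\end{lem}
\begin{proof}
  There are finitely many such divisors, since they lie in the locus where the
  fiber dimension of $\rho$ jumps. As $h$ is finite and $J$ is normal, every
  component of $h^{-1}(E)$ is a divisor mapping onto $E$. It is of the same
  kind, as $\gamma$ is finite. Hence $h^{-1}$ permutes these divisors, and
  $(h^N)^*E=aE$ for some $N$ and $a$. Finally $a=d^N$, because $h^N$ has degree
  $d^{Nn}$ on $J$ and degree $d^{N(n-1)}$ on $E$.
\end{proof}

\section{Invariant webs}\label{sec:invariance}
Invariant webs in the plane are totally invariant by
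\cite[Proposition~3.1]{DJ2}. For hyperplanes, applying Lemma~\ref{l:degree}
twice gives the analogous statement with no invariance assumption.

\begin{prop}\label{p:hyper}
  Let $C\subset\Sigma_{n-1}$ be an irreducible curve, $C'=g(C)$, and
  $\phi:A\to A'$ the induced map of normalizations. Then $\deg\phi=d$,
  $\deg C'=\deg C$, and
  \begin{equation}\label{e:pull}
    f^*H_{a'}=\sum_{\phi(a)=a'}H_a\qquad\text{for all $a'\in A'$},
  \end{equation}
  where preimages are counted with multiplicity.
  Moreover, $\dim\Sigma_{n-1}\le1$.
\end{prop}
\begin{proof}
  Let $\delta,\delta'$ be the degrees of $C,C'$. By Lemma~\ref{l:degree},
  $\delta'\deg\phi=d\delta$. Fix a general $a\in A$.
  Then $b\mapsto H_a\cap H_b$ extends to a morphism $A\to\Sigma_{n-2}$, under
  which $\cO(1)$ pulls back to $\cL(-a)$. Its composition with $g$ is
  $b\mapsto H_{\phi(a)}\cap H_{\phi(b)}$. So the lemma also gives
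  $(\delta'-1)\deg\phi=d(\delta-1)$. Subtracting, we find $\deg\phi=d$ and
  $\delta=\delta'$. Now~\eqref{e:pull} holds for general $a'$ by comparing
  degrees, and for all $a'$ by continuity.

  Suppose $H$ lies in a component of $\Sigma_{n-1}$ of dimension at least two.
  By~\eqref{e:pull}, each component of $f^*g(H)$ belongs to every irreducible
  curve through $H$ in $\Sigma_{n-1}$. Thus $f^*g(H)=dH$, and $H$ lies in the
  critical set. This cannot hold for infinitely many $H$.
\end{proof}

Formula~\eqref{e:pull} says that $D_{f(x)}=\phi_*D_x$. More precisely, there is
an isomorphism $\Nm_\phi\cL\simeq\cL'$ under which $s_{F(x)}=\Nm_\phi(s_x)$.
It follows that $F^*U'\subset S^dU$ and $F^{-1}(U'^\perp)=U^\perp$, where
$\P(U)$ and $\P(U')$ are the spans of $C$ and $C'$.
Hence $U$ is adapted. The induced map $W\to W'$, still denoted by $F$, satisfies
\begin{equation}\label{e:norm}
  F(s)=\Nm_\phi(s),\qquad DF(s)v=\Nm_\phi(s)\Tr_\phi(v/s)\quad(s\ne0).
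\end{equation}

In higher codimension we do use invariance.

\begin{prop}\label{p:inv}
  Let $X\subset\Sigma_k$ be closed and irreducible with $g(X)\subset X$, and
  let $Y$ be the union of its members. Then $\dim X=\dim Y-k$.
  For general $y\in Y$, $g$ maps the members through $y$ bijectively onto the
  members through $f(y)$.
\end{prop}
\begin{proof}
  By finiteness, $g(X)=X$ and $f(Y)=Y$. Let $X_y$ be the set of members through
  $y$. For general $y$, the varieties $X_y$ and $X_{f(y)}$ have the same pure
  dimension $e$ and the same degree. Since $f|_Y$ is injective near $y$, the map
  $g:X_y\to X_{f(y)}$ is injective. Lemma~\ref{l:degree} gives
  $\deg X_{f(y)}\ge d^e\deg X_y$. So $e=0$, and both claims follow.
\end{proof}

Consequently, the preimage of a general leaf of an irreducible invariant web is
a union of leaves. Note also that, for such a web, the chain rule gives
\begin{equation}\label{e:chain}
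  M_{g(L)}(F(x))\circ dg_L=DF(x)\circ M_L(x).
\end{equation}
Let $\Lambda_k\subset G_k$ be the closed set of $k$-planes whose images under
all iterates of $f$ are linear.

\begin{lem}\label{l:periodic}
  A closed irreducible subset $X\subset\Lambda_k$ that sweeps out $\P^n$ has
  dimension $n-k$ and is periodic.
\end{lem}
\begin{proof}
  We have $g(\Lambda_k)\subset\Lambda_k$, so there are $N\ge1$ and a component
  $X'$ of $\Lambda_k$ containing both $g^N(X)$ and $g^N(X')$.
  Proposition~\ref{p:inv} gives $\dim X'=n-k\le\dim X$, whence $g^N(X)=X'$.
  A general member of $X$ is then a component of the preimage under $f^N$ of a
  general leaf of $X'$. So it belongs to $X'$, and $X=X'$.
\end{proof}

\section{Examples}\label{sec:examples}
By~\eqref{e:norm}, the maps of $\P^m=\P(W)$ preserving an irreducible curve that
spans $\bvP^m$ correspond to the selfmaps $\phi$ of $A$ for which $\phi_*$
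preserves the linear system $\P(W)$. For the curves in Theorem~A this gives
three well-known families.

\subsection{A rational normal curve}\label{sec:rnc}
Here $A=\P^1$ and $W$ is the space of all polynomials
\[ s(z)=e_0z^m-e_1z^{m-1}+\dots+(-1)^me_m. \]
Any rational map $\phi$ of degree $d$ is allowed, and $f$ is its symmetric
product~\cite{Ue,GHK}. The points $\psi(\infty)$ and $\psi(0)$ are the linear
forms $e_0$ and $e_m$. For $\phi(z)=z^d$ we can normalize $F$ so that
$e_0\circ F=e_0^d$ and $e_m\circ F=e_m^d$.

\subsection{An elliptic normal curve}\label{sec:elliptic}
Here $W=H^0(A,\cL)$, and we can choose the origin $o\in A$ so that
$\cL=\cO((m+1)o)$. The divisors in $\P(W)$ are those of degree $m+1$ and sum
zero. So $\phi$ is an isogeny of degree $d$ followed by translation by a point
of $(m+1)$-torsion. The map $f$ is a Latt\`es map; see~\cite{Di} for these.

\subsection{A nodal curve}\label{sec:nodal}
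Here $W$ consists of the polynomials of degree at most $m+1$ with
$e_0=e_{m+1}$, and the node is $\psi(0)=\psi(\infty)=e_0$. A general divisor in
$\P(W)$ consists of $m+1$ points of $\C^*$ with product one.
We can take $\phi(z)=\tau z^{\pm d}$ with $\tau^{m+1}=1$; the next section shows
that there is no other choice. For $\phi(z)=z^d$ we have $e_0\circ F=e_0^d$, and
$f$ is the Chebyshev map of type $A_m$~\cite{HW}.

\subsection{Skew products and intersections}\label{sec:skew}
To pass from $\P^m$ to $\P^n$, add $n-m$ coordinates, and add to $F$ any $n-m$
forms of degree $d$ for which $F^{-1}(0)=\{0\}$, for example the $d$th powers of
the new coordinates.

Intersecting leaves produces webs of higher codimension. In the three families
above, with $m=n$, the divisors containing $c$ given points of $A$ form the
leaves of an invariant web of codimension $c$. Likewise, a map
$[P(x):Q(y)]$ preserves two stars, and hence the web of lines joining
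$\{x=0\}$ to $\{y=0\}$.

\section{Proof of Theorem~A}\label{sec:proofA}
The description of $f$ was obtained in Section~\ref{sec:invariance}. It allows
us to assume that $C$ and $C'$ span $\bvP^n$, the case $m=1$ being trivial.
Put $\delta=\deg C=\deg C'$. We argue by induction on $n\ge2$, and prove in
addition that in case~(iii), $\phi$ is totally ramified at the two points over
the node of $C$ and maps them to the two points over the node of $C'$.

\smallskip
\textbf{Case 1}: $n=2$. The expression
\[ \det\bigl(F(x),\,DF(x)v,\,D^2F(x)(v,v)\bigr) \]
is cubic in $v$, and by Euler's identity depends only on $v$ modulo $x$.
It vanishes if the line spanned by $x$ and $v$ is mapped to a line.
If $\delta\ge4$, it therefore vanishes identically. Then the restriction of $F$
to any line has zero Wronskian, so every line is mapped to a line.
This contradicts $\dim\Sigma_1\le1$. Since there is nothing to prove for
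conics, assume $\delta=3$.

For $a\in A$, the base divisor of the pencil $\{D_x:x\in H_a\}$ has degree equal
to the multiplicity of $C$ at $\psi(a)$. Pushforward maps this pencil onto that
of $\phi(a)$, and base divisor to base divisor.
Hence $g^{-1}(\sing C')=\sing C$, and $g$ restricts to a surjective map of degree
$d$ between the smooth loci. With flexes as origins, these are algebraic groups,
and $a+b+c=0$ implies $g(a)+g(b)+g(c)=0$. So $g-g(0)$ is a homomorphism whose
kernel has order $d$. As the additive group $\C$ is torsion free, the two groups
are both elliptic curves or both $\C^*$. In the latter case the cubics are nodal
and $\phi(z)=\tau z^{\pm d}$.

\smallskip
\textbf{Case 2}: $n\ge3$. For general $a\in A$, the hyperplanes $H_a\cap H_b$ of
$H_a$ form a curve $C_a$, the projection of $C$ from $\psi(a)$.
A general secant of a nonplanar curve is not a
trisecant~\cite[Chapter~III]{ACGH}, so $C_a$ has normalization $A$ and degree
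$\delta-1$. The same applies to $C'_{\phi(a)}$.
We use the inductive hypothesis for $f:H_a\to H_{\phi(a)}$ and $C_a$; the
induced map of normalizations is again $\phi$.

If $C_a$ is of type~(i), then $\delta=n$, so $C$ and $C'$ are rational normal
curves. If $C_a$ is of type~(ii), then $A$ and $A'$ are elliptic and
$\delta=n+1$. The linear systems are complete, so $C$ and $C'$ are of type~(ii).

Otherwise $A\simeq A'\simeq\P^1$, $\delta=n+1$, and $\phi$ is totally ramified
at the points $a_1,a_2$ over the node of $C_a$. By the Riemann--Hurwitz formula
these are the only critical points of $\phi$, so they do not depend on $a$.
The points $\psi(a_1),\psi(a_2),\psi(a)$ are thus collinear for general $a$,
which forces $\psi(a_1)=\psi(a_2)$. Hence $W$ is the hyperplane of
$H^0(\P^1,\cO(n+1))$ given by a relation $s(a_1)=\lambda s(a_2)$, $\lambda\ne0$,
and $C$ is the curve of Section~\ref{sec:nodal}. The same argument applies to
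$C'$ and the points $\phi(a_1),\phi(a_2)$.\qed

\section{The reducible case}\label{sec:reducible}
The proof of Theorem~B rests on two lemmas, which we prove afterwards.
In both, $C\subset\Sigma_{n-1}$ is an irreducible curve with span $\P(U)$.

\begin{lem}\label{l:sub}
  Every adapted subspace $U_0\subsetneq U$ is spanned by points $\psi(a)$ such
  that $\phi$ is totally ramified at $a$.
\end{lem}

\begin{lem}\label{l:unique}
  No other irreducible curve in $\Sigma_{n-1}$ has span $\P(U)$.
\end{lem}

Call a point of $\bvP^n$ a \emph{vertex} if the corresponding line in $V^*$ is
adapted. By Lemma~\ref{l:sub} and~\eqref{e:pull}, the vertices in $\P(U)$ are
exactly the images of the totally ramified points of $\phi$.
There are at most two in type~(i) and none in type~(ii). In type~(iii) the node
is the only one.

\begin{proof}[Proof of Theorem~B]
  Clearly (a) implies (b). Assume~(b), and let $\P(U_i)$ be the span of $C_i$.
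  For $i\ne j$ we have $U_i\ne U_j$ by Lemma~\ref{l:unique}, so the adapted
  space $U_i\cap U_j$ is a proper subspace of, say, $U_i$.
  It is then spanned by at most two vertices, and these lie on both $C_i$ and
  $C_j$. If there are two, then $C_i$ is a rational normal curve of degree at
  least two, and their span contains no further point of $C_i$.
  In all cases, $C_i\cap C_j$ consists of vertices and spans $U_i\cap U_j$.
  So $\sing C$ consists of vertices, which gives the conditions on $\nu_i$.

  Let $T\subset V^*$ be the span of $\sing C$. By Lemma~\ref{l:lattice},
  distinct vertices are linearly independent, $\dim(U_i\cap T)=\nu_i$, and
  \[ U_i\cap\Bigl(T+\sum_{j\ne i}U_j\Bigr)
     =U_i\cap T+\sum_{j\ne i}U_i\cap U_j=U_i\cap T. \]
  Thus the images of the $U_i$ in $V^*/T$ are in direct sum. This proves~(c).

  Assume~(c), and represent each point of $\sing C$ by a linear form $t$.
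  On each rational component, choose the coordinates $e_j$ of
  Section~\ref{sec:examples} so that the forms $t$ lying on it are among
  $e_0,e_{m_i}$ in type~(i), and equal $e_0$ in type~(iii).
  This is achieved by a M\"obius change of $z$ and a rescaling of $s$.
  For each elliptic component choose any basis of $U_i$.
  By~(c), all these forms are linearly independent, if each $t$ is counted once.
  Take $\phi(z)=z^4$ on the rational components and multiplication by two on the
  elliptic ones. The resulting maps of the spaces $U_i^*$ all have degree four
  and satisfy $t\circ F=t^4$, so they fit together. Extending as in
  Section~\ref{sec:skew}, we obtain~(a).

  To bound the degree, put $r=\#\sing C$ and $u_i=m_i+1-\nu_i$, so that
  $\sum u_i\le n+1-r$. The components with $u_i=0$ are lines through two singular
  points. The others have degree at most $u_i+1\le2u_i$. Hence
  \[ \deg C\le\binom r2+2(n+1-r). \]
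  The right-hand side is convex in $r$. It equals $2n-1$ for $r=2$ and
  $n(n+1)/2$ for $r=n+1$. If $r\le1$, then $\deg C_i\le u_i$ except in
  type~(iii), where $u_i\ge2$. So $\deg C\le 3n/2$ if $r=1$, and
  $\deg C\le n+1$ if $r=0$. The bound follows. For $n\ge3$, equality requires
  $r=n+1$ and that $C$ consist of all lines joining two singular points.
  This curve is invariant under $[x_0^d:\dots:x_n^d]$.
\end{proof}

\begin{rmk}\label{rmk:maps}
  The argument also describes all maps preserving $C$. By~\eqref{e:pull}, $f$
  permutes the components and the singular points of $C$. After passing to an
  iterate and rescaling the forms $t$, we may assume that each component is
  invariant and that $t\circ F=t^d$. On each $U_i^*$, $F$ is then one of the maps
  in Sections~\ref{sec:rnc}--\ref{sec:nodal}. In type~(i), $\phi$ is arbitrary, a
  polynomial or a monomial, according as $\nu_i$ is $0$, $1$ or $2$.
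  Conversely, any such maps of a common degree $d$ with $t\circ F=t^d$ fit
  together, and the remaining components of $F$ are as in Section~\ref{sec:skew}.
\end{rmk}

\begin{proof}[Proof of Lemma~\ref{l:sub}]
  We work with $F:W\to W'$. Let $N\subset W$ and $N'=F(N)\subset W'$ be the
  annihilators of $U_0$ and $U_0'$. They are nonzero.
  Since $F^*U_0'\subset S^dU_0$ and $d\ge2$,
  \begin{equation}\label{e:N}
    DF(s)v\in N'\qquad\text{whenever $v\in N$ or $s\in N$.}
  \end{equation}
  Let $B=\sum k_a\,a$ be the base divisor of $N$. That of $N'$ is $\phi_*B$.

  Suppose $a'$ has multiplicity $k'\ge1$ in $\phi_*B$, so that $k'$ is the sum of
  the $k_a$ over $\phi^{-1}(a')$. Fix a general $v\in N$.
  By~\eqref{e:norm} and~\eqref{e:N}, $\Tr(v/s)$ vanishes to order at least $k'$
  at $a'$ for general $s\in W$. Choose a local coordinate $w$ at $a'$, and at each
  $a\in\phi^{-1}(a')$ a coordinate $z$ with $w=z^{e_a}$. The coefficient of $w^j$
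  in $\Tr(v/s)$ is $\sum_ae_a\gamma_a(s)$, where $\gamma_a(s)$ is the coefficient
  of $z^{je_a}$ in $v/s$ at $a$.

  Write $s=s_0+s_1z+\cdots$ at $a$. By Theorem~A, $\psi$ is an immersion, so
  $s_0,s_1$ are independent linear forms on $W$. The rational function $\gamma_a$
  is regular off $H_a=\{s_0=0\}$. If $l=je_a-k_a\ge0$, it does have a pole there,
  with leading term a nonzero multiple of $s_1^l/s_0^{l+1}$.
  The hyperplanes $H_a$, $a\in\phi^{-1}(a')$, are distinct, since the two points
  over a node have different images. So these poles cannot cancel.
  Taking $j=k'-1$, we conclude that
  \[ (k'-1)e_a<k_a\le k'\qquad\text{for all $a\in\phi^{-1}(a')$.} \]
  Thus $k_a=k'$ for every such $a$. Hence there is only one, with $e_a=d$, and
  then $k'=1$. So $B$ is reduced and $\phi$ is totally ramified along $B$.

  Now take a general $s\in N$, with divisor $B+D$. By Bertini's theorem applied
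  to $N'$, the divisor $\phi_*D$ is reduced and avoids the branch points of
  $\phi$. If $\Tr(v/s)=0$, then $v/s$ therefore has no pole on $D$.
  If moreover $v$ vanishes on $B$, then $v/s$ is constant, and so $v=0$.
  Thus $\dim\ker DF(s)$ is at most the dimension of the subspace
  $U_B\subset U_0$ spanned by $\psi(B)$. On the other hand,
  $\dim\ker DF(s)\ge\dim U_0$ by~\eqref{e:N}. Hence $U_0=U_B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:unique}]
  This is obvious for lines, so we may assume $U=V^*$ and $n\ge2$.
  Let $\Delta'\subset\P(W')$ be the set of nonreduced divisors. It is the dual
  variety of $C'$, an irreducible hypersurface of degree greater than one.
  If $\phi_*D_x$ is reduced and avoids the branch points of $\phi$, then $DF(x)$
  is injective, by~\eqref{e:norm} and the argument just given.
  So the critical values of $f$ lie in the union of $\Delta'$ and the hyperplanes
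  $H_{a'}$, with $a'$ a branch point.

  Conversely, let $a\ne b$ lie over a general $a'\in A'$. As $H_a$ and $H_b$ have
  the same image, $f$ is critical along $H_a\cap H_b$. By dimension, it maps this
  space onto $\{D'\ge2a'\}$. Hence $\Delta'$ is the unique nonlinear component of
  the set of critical values. It determines $C'$ by biduality, and $C'$
  determines $C$ by~\eqref{e:pull}.
\end{proof}

\section{Webs of higher codimension}\label{sec:higher}
Let $X$ be an irreducible invariant web of $k$-planes, with $k\ge1$ and
$c=n-k\ge2$. Let $E\subset I$ be a component of the ramification divisor of $p$
that dominates $X$, and let $(y,L)$ be a very general point of $E$.
Denote by $\Phi$ the component of the focal divisor of $L$ through $y$, and by
$\mu$ its multiplicity. We shall attach to $\Phi$ a web with larger leaves.

\begin{prop}\label{p:focal}
  After replacing $f$ by an iterate, the following hold.
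  \begin{itemize}
  \item[(i)] $\Phi$ is a hyperplane of $L$, and there is a subspace
    $K\subset T_LX$ of dimension $\mu$ such that $M_L(x)K=0$ for $x\in\hat\Phi$.
  \item[(ii)] The $(k+\mu)$-plane $Z$ defined by $\hat Z/\hat L=M_L(x)K$,
    $x\in\hat L\setminus\hat\Phi$, depends rationally on $(y,L)\in E$ and belongs
    to $\Lambda_{k+\mu}$.
  \item[(iii)] If $\mu\ge2$, every $k$-plane between $\Phi$ and $Z$ is a leaf
    of $X$.
  \end{itemize}
\end{prop}

Note that if $t$ is a linear equation of $\Phi$ in $L$, then by~(i),
$M_L(x)|_K$ is $t(x)$ times a fixed injective map. So $Z$ is well defined.

\begin{proof}[Proof of Theorem~C]
  We may assume $X$ invariant, and use induction on $c$. There is nothing to
  prove if $c=1$, nor if $k=0$, when $X$ is the star of $V^*$.
  Otherwise, consider the focal divisor of a very general leaf $L$; it has degree
  $c$. If it has a single component, then $\mu=c\ge2$ and $Z=\P^n$, so $X$ is a
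  star by~(iii).

  Suppose it has two distinct components $\Phi_1,\Phi_2$, with associated spaces
  $K_i$ and $Z_i$. An element of $K_1\cap K_2$ is a linear map on $\hat L$
  vanishing on two distinct hyperplanes, so $K_1\cap K_2=0$.
  Since $M_L(x)$ is invertible for general $x$, we get $L=Z_1\cap Z_2$.
  By~(ii) and Lemma~\ref{l:periodic}, $Z_i$ is a very general leaf of an
  irreducible periodic web of codimension $c-\mu_i$, where $0<\mu_i<c$.
  The inductive hypothesis now gives the result for very general leaves.
  The condition being constructible, it holds for general leaves.

  For the converse, we may assume that the webs are invariant. All iterates of
  $f$ are local biholomorphisms at a very general point. For leaves $L_i$ through
  such a point we thus have $f^N(\bigcap L_i)=\bigcap f^N(L_i)$, and
  Lemma~\ref{l:periodic} applies.
\end{proof}

It remains to prove Proposition~\ref{p:focal}. Put $Y=p(E)$. We distinguish two
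cases, according to the dimension of $Y$.

\subsection{A contracted divisor}\label{sec:contracted}
Assume $\dim Y=n-1-b$ with $b\ge1$. By Lemma~\ref{l:degree}, the selfmap
$h(x,L)=(f(x),g(L))$ of $I$ multiplies the ample class
$p^*\cO(1)+\pi^*\cO(1)$ by $d$. By Lemma~\ref{l:contracted} we may assume
$h^*E=dE$. Then $f(Y)=Y$, and $f|_L$ is critical along $E\cap L$ for general $L$.

The degree $d^{n-1}$ of $h|_E$ exceeds the degree $d^{n-1-b}$ of $f|_Y$.
So there is another general point $(y,L^*)$ of $E$, with the same $y$, such that
$g(L^*)=g(L)$. The germs of $E\cap L$ and $E\cap L^*$ at $y$ lie in $Y$, and both
are mapped onto the smooth germ of $E\cap g(L)$ at $f(y)$. As $f|_Y$ is injective
near $y$, they coincide. Thus $\Phi\subset L\cap L^*$, and $\Phi$ is a hyperplane
of $L$.

The $(k-1)$-planes $\Phi$ form an irreducible invariant family sweeping out $Y$.
By Proposition~\ref{p:inv}, its dimension is $\dim Y-k+1=c-b$.
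Hence $L$ moves in a $b$-dimensional family of leaves $L^*$ with
$\Phi\subset E\cap L^*$. Since $df_y$ is injective on $T_yY$, its kernel has
dimension at most $b+1$. Each $T_yL^*$ contains a nonzero vector of this kernel,
and that vector is not tangent to $\Phi$. So all the $L^*$ lie in the linear space
$Z$ spanned by $\Phi$ and the directions in $\ker df_y$, and $\dim Z\le k+b$.
The $k$-planes between $\Phi$ and $Z$ form a projective space of dimension
$\dim Z-k$. Therefore $\dim Z=k+b$, all these $k$-planes are leaves, and
$\dim\ker df_y=b+1$. In particular,
\begin{equation}\label{e:transv}
  T_yZ+T_yY=T_y\P^n.
\end{equation}
Being the closure of the union of the $L^*$, the space $Z=Z(\Phi)$ depends only
on $\Phi$, and $f(Z(\Phi))=Z(f(\Phi))$. Thus $Z\in\Lambda_{k+b}$.

Let $K\subset T_LX$ be the tangent space to the family of the $L^*$.
Then $M_L(x)|_K$ is $t(x)$ times an isomorphism onto $\hat Z/\hat L$.
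As $E$ is transverse to the fiber of $\pi$ at $(y,L)$, the image of $M_L(y)$ is
$(T_yY+T_yL)/T_yL$. By~\eqref{e:transv}, this image and $\hat Z/\hat L$ together
span $V/\hat L$. So if we compute $M_L$ in a basis extending a basis of $K$, and
divide the first $b$ columns by $t$, the result is invertible at $y$.
This shows that $\mu=b$, and proves the proposition in this case.

\subsection{A branch divisor}\label{sec:branch}
Assume $\dim Y=n-1$. Near $(y,L)$ there are local coordinates
$(z,w)\in\C\times\C^{n-1}$ on $I$, and local coordinates on $\P^n$, such that
$E=\{z=0\}$ and $p(z,w)=(z^{\mu+1},w)$. Let $\sigma(z,w)=(\zeta z,w)$, where
$\zeta^{\mu+1}=1$ and $\zeta\ne1$. Put $\cT=\ker d\pi$ and
$\cT'=\ker d(\pi\circ\sigma)$.

Along $E$, the bundle $\cT$ is transverse to $E$. It does not contain
$\partial_z$, because $p$ embeds the fibers of $\pi$. So it is spanned by
$\cT\cap TE$ and a vector $\partial_z+u$ with $u\in TE\setminus\cT$.
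Then $\cT'$ is spanned by $\cT\cap TE$ and $\zeta^{-1}\partial_z+u$. Hence
\begin{equation}\label{e:local}
  \cT\cap\cT'\subset TE\quad\text{and}\quad
  \cT+\cT'=\cT\oplus\C\partial_z\qquad\text{along $E$.}
\end{equation}

Let $J$ be the normalization of the component of $I\times_{\P^n}I$ containing the
graph of $\sigma$. Its general points are triples $(x,L_1,L_2)$ with
$x\in L_1\cap L_2$; let $\pi_1,\pi_2:J\to X$ be the projections.
The graph identifies our coordinate neighborhood with an open subset of $J$, in
which $\cT=\ker d\pi_1$, $\cT'=\ker d\pi_2$, and $\{z=0\}$ is part of a prime
divisor $E_J$. By Proposition~\ref{p:inv}, $(f,g,g)$ permutes the components of
$I\times_{\P^n}I$ that dominate $\P^n$. After passing to an iterate, it induces a
selfmap $h$ of $J$. We have $h^*\cA\equiv d\cA$, where the ample class $\cA$ is
the sum of the pullbacks of $\cO(1)$ from the three factors.

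\smallskip
\textbf{Step 1}: $\cT+\cT'$ has rank $k+1$.
Let $k+l$ be its generic rank; $l\ge1$ by~\eqref{e:local}.
The image of $\rho=(\pi_1,\pi_2)$ has dimension $c+l$, whereas $\rho(E_J)$ is the
diagonal of $X\times X$, of dimension $c$. If $l\ge2$, Lemma~\ref{l:contracted}
gives $(h^N)^*E_J=d^NE_J$. At a general point of $E_J$, the differential of $h^N$
then kills a vector transverse to $E_J$. Since $g^N\times g^N$ is \'etale at a
general point of the diagonal, this vector lies in $\ker d\rho=\cT\cap\cT'$.
This contradicts~\eqref{e:local}.

\smallskip
\textbf{Step 2}: the line $\kappa=d\pi_1(\ker d\pi_2)\in\P(T_{L_1}X)$ is constant
on each component of a general fiber of $\pi_1$.
Indeed, $\kappa$ is rational on $J$, and $\kappa\circ h=dg\circ\kappa$.
Such a component $B$ is a normal variety of dimension $k$. Let $D$ be a general
member of the linear system without fixed part that defines $\kappa|_B$.
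As $J$ is irreducible, the numbers $(\cA^k\cdot B)$ and
$\beta=(\cA^{k-1}\cdot D)$ do not depend on $B$. So $h$ maps $B$ onto another such
component $B'$ with degree $d^k$. Because $h$ is finite and $dg$ is invertible,
we may take $D=h^*D'$. Then
\[ d^{k-1}\beta=\bigl((h^*\cA)^{k-1}\cdot h^*D'\bigr)=d^k\beta. \]
Thus $\beta=0$, so $D=0$ and $\kappa|_B$ is constant.

\smallskip
\textbf{Step 3}: construction of $Z$.
By Step~1 and~\eqref{e:local}, $\kappa$ is holomorphic near $(y,L)$. At a point
$(x,L)$ of $E$ it is spanned by $d\pi(\partial_z)$, that is, it equals
$\ker M_L(x)$. Let $K=\C v$ be its constant value on $L$ near $y$; this does not
depend on $\sigma$. The nonzero linear map $x\mapsto M_L(x)v$ vanishes on
$\hat\Phi$. So $\Phi$ is a hyperplane of $L$, and $K$ defines a $(k+1)$-plane $Z$
as in~(ii), depending rationally on $(y,L)$.

For $x\in L$ near $y$, let $L_\sigma(x)=\pi(\sigma(x,L))$. This leaf passes
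through $x$, and modulo $T_xL$ its tangent space lies in $M_L(x)K$. So it is
contained in $Z$. It differs from $L$ when $x\notin\Phi$, so there are infinitely
many such leaves, and their union is Zariski dense in $Z$.

Let $N\ge1$, $L'=g^N(L)$ and $v'=dg^N_L(v)$. By~\eqref{e:chain}, the linear map
$M_{L'}(\cdot)v'$ vanishes on the cone over the hypersurface $f^N(\Phi)$ of $L'$.
It therefore has rank one, and its image defines a $(k+1)$-plane $Z'\supset L'$.
By~\eqref{e:chain} again, $df^N_x$ maps $T_xZ$ into the tangent space of $Z'$ for
general $x\in L$. So the $k$-planes $f^N(L_\sigma(x))$ lie in $Z'$, and
$f^N(Z)=Z'$. Thus $Z\in\Lambda_{k+1}$.

\smallskip
\textbf{Step 4}: $\mu=1$.
The pairs $(L,Z)$ form a variety of dimension $c$, while the spaces $Z$ form one
of dimension $c-1$, by Lemma~\ref{l:periodic}. So $L$ is a general point of an
irreducible curve $C$ of hyperplanes of $Z$ that are leaves of $X$.
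By Proposition~\ref{p:hyper} applied to $f:Z\to f(Z)$, the hyperplanes of $Z$ with
linear image form a set of dimension one. Hence every leaf in $Z$ close to $L$
belongs to $C$.

A point $x\in L\setminus\Phi$ near $y$ thus lies on $\mu+1$ distinct members of
$C$, namely $L$ and the $L_\sigma(x)$. In particular, $C$ is not a line.
These members tend to $L$ as $x$ tends to a point $y'\in\Phi$ near $y$.
So the hyperplane dual to $y'$ has contact of order at least $\mu+1$ with $C$ at
$L$. But the general point $L$ of $C$ is not a flex, so the points of $L$ giving
contact of order three or more form a subspace of codimension two in $L$.
Since $\Phi$ has codimension one, $\mu=1$.

This completes the proof of Proposition~\ref{p:focal}, and with it that of
Theorem~C.\qed

\end{document}
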